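\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\W{{\cal W}}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\ii{{\rm i}}
\def\bra#1{\langle#1|}
\def\ket#1{|#1\rangle}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}

\begin{document}

\title{Degree bounds for sum of squares approximations in bosonic energy computations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how fast sums of squares approach the positive elements of a Weyl algebra. Navascu\'es et al.\ proved that a Weyl polynomial which is non-negative in the Schr\"odinger representation becomes a sum of squares after an arbitrarily small perturbation, but gave no bound on the degree. We show that degree $O(\log(1/\epsilon)/\log\log(1/\epsilon))$ suffices for a perturbation of size $\epsilon$, and that the ground-state energy can be kept exactly fixed. We then study perturbations $\epsilon\sum_{k\le r}N^k/(\mu_1\cdots\mu_k)$ in the number operator $N$, with non-decreasing $\mu_k\geq k$, and bound the required $\epsilon$ in terms of $\sum_{k\le r}\mu_k^{-1/2}$. For two or more modes, a fixed quartic Hamiltonian shows that the first bound is asymptotically optimal up to a factor of two, and that the perturbations in $N$ always succeed if and only if the series diverges. As consequences we obtain lower bounds on the energy of anharmonic oscillators that converge at a stretched exponential rate, and improved degree bounds for Lasserre's perturbation of commutative polynomials.
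\end{abstract}

\section{Introduction}

Any trial state gives an upper bound on the ground-state energy of a quantum system, while a lower bound needs a certificate. A general way to produce one is to write the Hamiltonian as a constant plus a sum of squares (SOS). The search over squares of bounded degree is a semidefinite program (SDP). Letting the degree grow gives the hierarchy of \cite{POI}, which is the non-commutative version of the method of Lasserre \cite{moment} and Parrilo \cite{parrilo}. Under a boundedness condition this hierarchy converges, and for qubit Hamiltonians rates of convergence have recently been obtained \cite{KLM,ABRB}.

Bosonic operators are unbounded, and here the situation is different. Schm\"udgen's Positivstellensatz for the Weyl algebra \cite{schmudgen} needs denominators, strict positivity and an elliptic leading term. Navascu\'es, Garc\'ia-S\'aez, Ac\'in, Pironio and Plenio \cite{paradox} showed that the plain hierarchy never improves on its first step, although its numerical implementations appear to converge. They explained this with an approximation theorem, modelled on the commutative results of Lasserre and Netzer \cite{approx,LN}: every positive Weyl polynomial is a limit of sums of squares. Their proof is by compactness, so it does not say at which level of the hierarchy a given accuracy is reached. The gap that remains at a fixed level has lately been examined in the context of the quantum mechanical bootstrap \cite{keren}.

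To our knowledge, no degree bound for this theorem is available. The closest result is commutative. Klep, Magron and Sch\"otz \cite{KMS} proved that a non-negative polynomial plus $\epsilon\sum_{k\le r}|x|^{2k}/k!^\beta$ is an SOS for $r=O(\epsilon^{-1/(1-\beta)})$ when $0\le\beta<1$. They left open the range $1\le\beta\le2$, which includes Lasserre's exponent $\beta=1$. It is also $\beta=1$ that corresponds to the perturbation used in \cite{paradox}.

In this article we give upper and lower degree bounds for the Weyl algebra. A perturbation of coefficient norm $\epsilon$ needs degree $\Theta(\log(1/\epsilon)/\log\log(1/\epsilon))$ in the worst case, and it can be chosen not to move the ground-state energy at all. The particular perturbation of \cite{paradox} needs degree $\Theta(\log(1/\epsilon))$. More generally, we characterize the log-convex weights for which the approximation theorem holds, and we find the rate for each of them. The upper bounds hold for every positive Weyl polynomial, with no ellipticity or gap assumption. The lower bounds use two modes.

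The logarithmic dependence on $\epsilon$ comes from the discreteness of the particle number. As in the polynomial kernel method \cite{FF,KMS}, we construct a linear map that sends positive elements to sums of squares. Discreteness allows this map to be exact on all states with few particles.

The article is organized as follows. Section \ref{weyl} fixes the notation. Section \ref{method} recalls the result of \cite{paradox} and sets up two rules for handling SOS decompositions. The degree bounds are stated and proven in Section \ref{bounds} and applied in Section \ref{consequences}. Section \ref{conclusion} contains our conclusions, and three proofs are deferred to the appendices.

\section{Definitions and basic results on Weyl algebras}
\label{weyl}

\subsection{Weyl polynomials and the Schr\"odinger representation}

The Weyl algebra $\W_n$ is the complex $*$-algebra generated by $a_1,\dots,a_n$, subject to $[a_i,a_j]=0$ and $[a_i,a_j^*]=\delta_{ij}$. For $s\in\N^n$ we write $|s|=\sum_is_i$, $s!=\prod_is_i!$, $a^s=\prod_ia_i^{s_i}$ and $a^{*s}=(a^s)^*$. Each $p\in\W_n$ has a unique normal form $p=\sum_{s,t}p_{st}\,a^{*s}a^t$. Its degree is the largest $|s|+|t|$ that occurs, and its norm is
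\be
l_1(p)=\sum_{s,t}|p_{st}|.
\ee

The Schr\"odinger representation $\pi$ acts on the Schwartz space. It has an orthonormal basis of number states $\ket{s}=a^{*s}\ket{0}/\sqrt{s!}$, where $a_i\ket0=0$, and we omit $\pi$ when acting on states. For hermitian $p$, let $\lambda_{\inf}(p)$ be the infimum of $\bra\phi p\ket\phi$ over normalized Schwartz vectors. We write $\pi(p)\geq0$, and call $p$ \emph{positive}, if $p$ is hermitian and $\lambda_{\inf}(p)\geq0$. Throughout, $d\geq1$ is an upper bound on the degree of $p$.

\subsection{The number operator}

Let $N_i=a_i^*a_i$ and $N=\sum_iN_i$, and let $(x)_j=x(x-1)\cdots(x-j+1)=j!\binom xj$. For every univariate polynomial $h$, the commutation relations give
\begin{gather}
a^sh(N)=h(N+|s|)\,a^s,\qquad \sum_ia_ih(N)a_i^*=(N+n)\,h(N+1),\label{shift}\\
\sum_{|v|=j}\frac{j!}{v!}\,a^{*v}h(N)a^v=(N)_j\,h(N-j),\label{falling}\\
\sum_{|v|=j}\frac{j!}{v!}\,a^{v}a^{*v}=(N+n)(N+n+1)\cdots(N+n+j-1).\label{rising}
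\end{gather}
The last two identities follow by iterating the case $j=1$ of (\ref{falling}) and the second identity in (\ref{shift}), respectively.

\section{SOS decompositions, the SDP hierarchy, and the problem}
\label{method}

Let $\Sigma^2$ be the cone of finite sums $\sum_if_i^*f_i$, and let $\Sigma^2_r$ be the subcone with $\deg f_i\le r$. Level $r$ of the hierarchy computes $\sup\{\lambda:p-\lambda\in\Sigma_r^2\}$. Leading terms of squares cannot cancel, so $\Sigma^2_r$ consists of all elements of $\Sigma^2$ of degree at most $2r$ \cite[Lemma 2]{paradox}. We therefore do not need to track degrees in intermediate steps.

The main result of \cite[Theorem 3]{paradox} says that for positive $p$ and $\epsilon,\delta>0$ there is $\tilde p\in\Sigma^2$ with $l_1(p-\tilde p)<\epsilon$ and $|\lambda_{\inf}(\tilde p)-\lambda_{\inf}(p)|<\delta$. It is obtained by showing that, for $c>2$ and any $\epsilon>0$, the polynomial $p+\epsilon g_c^r$ is an SOS for sufficiently large $r$, where
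\be
g_c^r=\sum_{|t|\le r}\frac{(n-1)!}{c^{|t|}\,(n+|t|-1)!}\,a^ta^{*t}.
\label{gs}
\ee

We ask how large $r$ must be, and which other perturbations have the same property. Fix a sequence
\be
\mu_1\le\mu_2\le\cdots,\qquad \mu_k\geq k,
\ee
put $m_0=1$ and $m_k=\mu_1\cdots\mu_k$, and define
\be
G_r(x)=\sum_{k=0}^r\frac{x^k}{m_k},\qquad G(x)=\sum_{k=0}^\infty\frac{x^k}{m_k},\qquad S_r=\sum_{k=1}^r\frac1{\sqrt{\mu_k}}.
\ee
Note that $G(x)\le e^x$ for $x\geq0$, and that $S_r\le2\sqrt r$. The quantity to be estimated is
\be
\epsilon_r(p)=\inf\{\epsilon\geq0:\ p+\epsilon\,G_r(N)\in\Sigma^2\}.
\ee

We write $p\preceq q$ if $q-p\in\Sigma^2$. This order is preserved by the maps $p\mapsto f^*pf$. The next two lemmas reduce all our estimates to inequalities in one real variable.

\begin{lemma}\label{univariate}
Let $h$ be a real polynomial and $j,k\in\N$.
\begin{enumerate}
\item[(i)] If $h$ vanishes at $0,1,\dots,j-1$ and $h\geq0$ on $[j,\infty)$, then $h(N)\succeq0$. In particular, $h(N)\succeq0$ whenever $h\geq0$ on $[0,\infty)$.
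\item[(ii)] $(N)_jN^k\preceq N^{j+k}$. If $k\geq1$, then also $N^k\preceq N^{k+1}$.
\item[(iii)] If $h$ has non-negative coefficients, then $a^{*s}h(N)a^s\preceq N^{|s|}h(N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $h(x)=(x)_j\,u(x-j)$. Then $u\geq0$ on $[0,\infty)$, so $u=u_0+xu_1$, where $u_0,u_1$ are sums of squares of real polynomials. Hence $u(N)\succeq0$, and (\ref{falling}) gives $h(N)\succeq0$.

(ii) Apply (i) to $(x)_ix^{l+1}-(x)_{i+1}x^l=i\,(x)_ix^l$ and chain the resulting inequalities. For the second claim, apply (i) with $j=1$ to $x^k(x-1)$.

(iii) Let $j=|s|$. All terms on the left of (\ref{falling}) are in $\Sigma^2$, so $a^{*s}h(N)a^s\preceq(N)_jh(N-j)$. By (i) and (ii), $(N)_jh(N-j)\preceq(N)_jh(N)\preceq N^jh(N)$.
\end{proof}

\begin{lemma}\label{domination}
Let $p$ be hermitian. Let $R_{ij}=R_{ji}$, $0\le i,j\le d$, be real polynomials, and let $H$ be a polynomial with non-negative coefficients such that $\pm R_{ij}(N)\preceq H(N)$ for all $i,j$. Then
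\be
\pm\sum_{s,t}p_{st}\,a^{*s}R_{|s||t|}(N)\,a^t\ \preceq\ \sum_{s,t}|p_{st}|\,N^{|s|}H(N).
\ee
\end{lemma}

\begin{proof}
Abbreviate $R=R_{|s||t|}(N)$ and $H=H(N)$. For $|\omega|=1$, expanding
\[
(a^s+\omega a^t)^*(H-R)(a^s+\omega a^t)+(a^s-\omega a^t)^*(H+R)(a^s-\omega a^t)\succeq0
\]
gives $\omega\,a^{*s}Ra^t+\bar\omega\,a^{*t}Ra^s\preceq a^{*s}Ha^s+a^{*t}Ha^t$. Take $\omega=\pm p_{st}/|p_{st}|$, multiply by $|p_{st}|/2$ and sum over the non-zero coefficients. The claim follows from $p_{ts}=\overline{p_{st}}$ and Lemma \ref{univariate}(iii).
\end{proof}

\section{Degree bounds}
\label{bounds}

All our lower bounds concern the same quartic polynomial in $\W_n$, $n\geq2$:
\be
p_0=(N_1-N_2)(N_1-N_2-1).
\ee
It is positive because $N_1-N_2$ has integer spectrum. The first theorem is the quantitative form of the main result of \cite{paradox}.

\begin{theo}\label{principal}
(a) Let $p\in\W_n$ be positive. For every integer $M\geq d+4n$ there is a polynomial $\tilde p$ such that
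\be
\tilde p-\lambda_{\inf}(p)\in\Sigma^2_{2M},\qquad\lambda_{\inf}(\tilde p)=\lambda_{\inf}(p),\qquad
l_1(p-\tilde p)\le2\,l_1(p)\,M^d\Big(\frac{1200\,n}{M}\Big)^M.
\ee
(b) If $n\geq2$ and $r\geq2$, then every $\tilde p\in\Sigma_r^2$ satisfies $l_1(p_0-\tilde p)\geq\frac1{12}(2600\,r+n)^{-r}$.
\end{theo}

Thus, within distance $\epsilon$ of $p$, there is a polynomial on which the hierarchy returns exactly $\lambda_{\inf}(p)$ at level $(2+o(1))\log(1/\epsilon)/\log\log(1/\epsilon)$. For $p_0$, the constant $2$ cannot be replaced by any number below $1$.

The perturbation in Theorem \ref{principal} depends on $p$. The second theorem deals with the fixed perturbations $G_r(N)$.

\begin{theo}\label{weights}
Let $\kappa=10^{-10}$.

\noindent(a) If $p\in\W_n$ is positive and $\kappa S_r^2\geq d$, then
\be
\epsilon_r(p)\le\frac{m_d\,l_1(p)\,S_r^{2d}}{G(\kappa S_r^2)}.
\ee
(b) If $n\geq2$, then for all $r\geq1$,
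\be
\epsilon_r(p_0)\geq\frac1{24\,G(5184\,S_r^2)}.
\ee
In particular, for $n\geq2$, one has $\epsilon_r(p)\to0$ for every positive $p$ if and only if $\sum_k\mu_k^{-1/2}=\infty$.
\end{theo}

The last statement follows from (a) and (b) because $G$ is finite everywhere and grows faster than any polynomial. The series is that of Carleman's condition in the Stieltjes moment problem. The bound in (a) has no explicit dependence on the number of modes. We have made no effort to optimize the numerical constants.

Both theorems follow from the next four lemmas. The first constructs the approximating map, and the second bounds its error by a single power of $N$.

\begin{lemma}\label{interpolation}
For each integer $M>d$ there is a linear map $\Phi_M:\W_n\to\W_n$ with the following properties.
\begin{enumerate}
\item[(i)] If $p$ is positive, then $\Phi_M(p)\in\Sigma^2_{2M}$, and $\Phi_M(p)\ket u=0$ whenever $|u|=M$.
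\item[(ii)] If $\deg p\le d$, then $p-\Phi_M(p)=\sum_{s,t}p_{st}\,a^{*s}R_{|s||t|}(N)a^t$. Here the $R_{ij}=R_{ji}$ are real polynomials of degree at most $2M$ that vanish at $0,1,\dots,M-d-1$ and satisfy
\be
|R_{ij}(x)|\le e^{4M}\max(1,x/M)^{2M}\qquad(x\geq0).
\label{Rbound}
\ee
\end{enumerate}
\end{lemma}

\begin{lemma}\label{power}
If $p$ is positive, then for every integer $\ell\geq5d$,
\be
p+l_1(p)\,\ell^d\Big(\frac{55\,N}{\ell}\Big)^\ell\in\Sigma^2.
\ee
\end{lemma}

The power $N^\ell$ grows too early to be absorbed by a slowly increasing $G_r(N)$. The third lemma provides a polynomial cutoff that removes this growth.

\begin{lemma}\label{cutoff}
Let $\ell\geq5$ be an integer with $S_r\geq1100\sqrt\ell$. Put $x_0=\ell/5000$ and $Y(x)=\prod_{k=\ell+1}^r\max(1,x/\mu_k)$. There is a real polynomial $\chi$ such that, for all $x\geq0$ and $0\le i,j\le x_0$,
\begin{align}
\chi(x)^2\,(55x/\ell)^\ell&\le4e^{-\ell}\,G_r(x),\label{chi1}\\
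|1-\chi(x+i)\chi(x+j)|&\le5e^{-\ell}\,Y(x)+\mathbf 1_{\{x>x_0\}}.\label{chi2}
\end{align}
\end{lemma}

The fourth lemma gives the obstruction.

\begin{lemma}\label{functional}
Let $n\geq2$ and $r\geq1$. There is a linear functional $L$ on $\W_n$, non-negative on $\Sigma^2$, such that $L(1)=1$, $L(p_0)=-1/4$ and
\be
L(N^k)\le3\cdot2^{-k}\prod_{j=1}^k\max(5184\,S_r^2,\ \mu_j)\qquad(0\le k\le r).
\label{moments}
\ee
\end{lemma}

Lemmas \ref{cutoff} and \ref{functional} are proven in Appendices \ref{app_cutoff} and \ref{app_functional}. We now prove the other two, and then the theorems.

\begin{proof}[Proof of Lemma \ref{interpolation}]
The map is a polynomial version of the usual expansion of an operator in the matrix units $\ket s\!\bra t$. Let $P_k(x)=\prod_{h=1}^k(1-x/h)$, and define
\be
F_s=\frac{P_{M-|s|}(N)\,a^s}{\sqrt{s!}}\quad(|s|<M),\qquad
\Phi_M(p)=\sum_{|s|,|t|<M}\bra sp\ket t\,F_s^*F_t.
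\ee
Each $F_s$ has degree at most $2M$. If $p$ is positive, the matrix $(\bra sp\ket t)$ is positive semidefinite, so $\Phi_M(p)\in\Sigma^2_{2M}$. If $|u|=M$, then $a^t\ket u$ is zero or has $M-|t|$ particles, and $M-|t|$ is a root of $P_{M-|t|}$. Hence $F_t\ket u=0$, which proves (i).

The only non-zero matrix elements of $a^{*s}a^t$ are
\[
\bra{s+v}a^{*s}a^t\ket{t+v}=\sqrt{(s+v)!\,(t+v)!}\,/\,v!,\qquad v\in\N^n.
\]
Put $i=|s|$ and $j=|t|$, and use (\ref{falling}) to sum over $|v|=l$. This gives $\Phi_M(a^{*s}a^t)=a^{*s}Q_{ij}(N)a^t$, where
\be
Q_{ij}(x)=\sum_{0\le l<M-\max(i,j)}\binom xl\,P_{M-i-l}(x-l)\,P_{M-j-l}(x-l).
\ee
Let $R_{ij}=1-Q_{ij}$, which has degree at most $2M$. Suppose $x$ is an integer with $0\le x<M-d$. The terms with $l>x$ vanish because of the binomial coefficient. Those with $l<x$ vanish because $1\le x-l\le M-i-l$. The term $l=x$ equals $1$. So $R_{ij}(x)=0$.

Finally, let $x\geq0$ and $X=\max(x,M)$. Each of the three factors in the $l$th term has the form $\pm\frac1{k!}\prod_{\nu=1}^k(x-h_\nu)$ with $0\le h_\nu\le M$. Its modulus is therefore at most $(X/M)^kM^k/k!$. Using $M^k/k!\le e^M$ for the last two factors, we get
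\[
|Q_{ij}(x)|\le(X/M)^{2M}e^{2M}\sum_l\frac{M^l}{l!}\le e^{3M}(X/M)^{2M},
\]
and (\ref{Rbound}) follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{power}]
Let $J=\lfloor\ell/5\rfloor$, so that $J\geq d$, $\ell-d\geq4J$ and $J\geq\ell/9$. Apply Lemma \ref{interpolation} with $M=2J$. Each $R_{ij}$ vanishes at $0,\dots,J-1$. For $x\geq J$ we have $\binom xJ\geq(x/J)^J$, so (\ref{Rbound}) gives
\[
|R_{ij}(x)|\le e^{8J}(x/J)^{4J}\le e^{8J}\binom xJ(x/J)^{\ell-d-J}\qquad(x\geq J).
\]
The right-hand side also vanishes at $0,\dots,J-1$. By Lemma \ref{univariate}(i) and (ii), and since $J^J/J!\le e^J$,
\[
\pm R_{ij}(N)\preceq e^{8J}\binom NJ(N/J)^{\ell-d-J}\preceq e^{9J}(N/J)^{\ell-d}.
\]
Lemma \ref{domination} and Lemma \ref{univariate}(ii) now yield
\[
0\preceq\Phi_M(p)\preceq p+l_1(p)\,e^{9J}J^d\,(N/J)^\ell.
\]
It remains to observe that $e^{9J}J^{-\ell}\le(9e^{9/5}/\ell)^\ell\le(55/\ell)^\ell$.
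\end{proof}

\begin{proof}[Proof of Theorem \ref{principal}]
(a) Let $\lambda=\lambda_{\inf}(p)$ and $\tilde p=\lambda+\Phi_M(p-\lambda)$. By Lemma \ref{interpolation}(i), $\tilde p-\lambda$ lies in $\Sigma^2_{2M}$ and annihilates a number state. Hence $\lambda_{\inf}(\tilde p)=\lambda$. Moreover $0\le\lambda\le\bra0p\ket0=p_{00}$, so $l_1(p-\lambda)\le l_1(p)$.

Expand $R=R_{ij}$ by Newton's forward difference formula:
\[
R(x)=\sum_{k=M-d}^{2M}\Delta^kR(0)\binom xk,\qquad|\Delta^kR(0)|\le2^k\max_{[0,2M]}|R|\le2^k(4e^4)^M.
\]
By (\ref{falling}), $a^{*s}\binom Nka^t=\sum_{|v|=k}a^{*(s+v)}a^{t+v}/v!$, which has norm $n^k/k!$. Since $M-d\geq4n$,
\[
l_1(p-\tilde p)\le l_1(p)(4e^4)^M\sum_{k\geq M-d}\frac{(2n)^k}{k!}\le2\,l_1(p)(4e^4)^M\frac{(2n)^{M-d}}{(M-d)!}.
\]
The bound follows from $(M-d)!\geq M^{-d}(M/e)^M$ and $8e^5<1200$.

(b) Apply Lemma \ref{functional} with $\mu_j=\max(j,r)$, for which $S_r^2=r$. Then $L(N^k)\le3(2592\,r)^k$ for $k\le r$, and the binomial theorem gives
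\be
L\big((N+n+k)^k\big)\le3\,(2600\,r+n)^k\qquad(0\le k\le r).
\label{special}
\ee
Every word $w$ of length $k$ in the $a_i,a_i^*$ satisfies $w^*w\preceq(N+n+k)^k$. This follows by induction on $k$. Indeed, for $h(x)=(x+n+k)^k$ we have $a_i^*h(N)a_i\preceq Nh(N)$ by Lemma \ref{univariate}(iii), and $a_ih(N)a_i^*\preceq(N+n)h(N+1)$ by (\ref{shift}). Both right-hand sides are $\preceq(N+n+k+1)^{k+1}$.

A word of length at most $2r$ can be written as $w_1^*w_2$ with $w_1,w_2$ of length at most $r$. By the Cauchy--Schwarz inequality, $|L|\le3(2600\,r+n)^r$ on all such words. For $\tilde p\in\Sigma^2_r$ we conclude that
\[
\tfrac14\le L(\tilde p-p_0)\le3\,(2600\,r+n)^r\,l_1(\tilde p-p_0).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{weights}]
(a) Let $\ell=\lfloor(S_r/1100)^2\rfloor$ and $x_0=\ell/5000$. Then $x_0\geq\kappa S_r^2\geq d$ and $\ell<r$. Take $\chi$ from Lemma \ref{cutoff}. Multiply the polynomial of Lemma \ref{power} by $\chi(N)$ on both sides. By (\ref{chi1}) and Lemma \ref{univariate}(i),
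\be
\chi(N)\,p\,\chi(N)+4\,l_1(p)\,\ell^de^{-\ell}\,G_r(N)\succeq0.
\label{inner}
\ee
By (\ref{shift}), the part of $p$ that has been cut off is
\[
p-\chi(N)\,p\,\chi(N)=\sum_{s,t}p_{st}\,a^{*s}R_{|s||t|}(N)a^t,\qquad R_{ij}(x)=1-\chi(x+i)\chi(x+j).
\]
Let $H(x)=\sum_{k=d}^r(m_d/m_k)\,x^{k-d}$. Since the $\mu_k$ are non-decreasing, $\prod_{k=d+1}^r\max(1,x/\mu_k)$ equals one of the terms of $H(x)$, so $H\geq Y\geq1$ on $[0,\infty)$. As $H$ is increasing there, (\ref{chi2}) gives
\[
|R_{ij}(x)|\le\gamma H(x)\quad(x\geq0),\qquad\gamma=5e^{-\ell}+1/H(x_0).
\]
For $0\le i\le d$ we have $x^iH(x)\le m_dG_r(x)$ coefficient by coefficient. Lemmas \ref{univariate}(i) and \ref{domination} therefore imply
\be
p-\chi(N)\,p\,\chi(N)+\gamma\,m_d\,l_1(p)\,G_r(N)\succeq0.
\label{outer}
\ee
Adding (\ref{inner}) and (\ref{outer}), we obtain $\epsilon_r(p)\le l_1(p)(4\ell^de^{-\ell}+\gamma m_d)$.

To simplify this, note that $x_0/\mu_k\le1/2$ for $k>r$. Hence
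\[
G(x_0)\le2G_r(x_0)\le2(d+1)\,x_0^d\,H(x_0)\le2\ell^dH(x_0).
\]
Also $e^{-\ell}\le e^{-x_0}\le1/G(x_0)$. It follows that $\epsilon_r(p)\le11\,m_d\,l_1(p)\,\ell^d/G(x_0)$. This proves (a), because $11\ell^d\le S_r^{2d}$ and $x_0\geq\kappa S_r^2$.

(b) Let $y=5184\,S_r^2$. For each $k$, the product $\prod_{j\le k}\max(y/\mu_j,1)$ is one of the terms of $G(y)$. So (\ref{moments}) gives $L(G_r(N))\le6\,G(y)$. If $p_0+\epsilon G_r(N)\in\Sigma^2$, applying $L$ yields $6\,\epsilon\,G(y)\geq1/4$.
\end{proof}

\section{Consequences}
\label{consequences}

\subsection{Explicit rates}

We first return to the perturbation (\ref{gs}).

\begin{coro}\label{original}
Let $c\geq1$, let $p$ be positive, and let $r\geq cn^2d/\kappa$. Then $p+\epsilon g_c^r\in\Sigma^2$ whenever
\be
\epsilon>d!\,l_1(p)\,(4r)^d\exp\Big(-\frac{\kappa\,r}{c^2n^4}\Big).
\ee
For $n\geq2$, the relation $p_0+\epsilon g_c^r\in\Sigma^2$ forces $\epsilon\geq\frac1{12}e^{-(2600r+n)/c}$.
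\end{coro}

\begin{proof}
For $|t|=k$ we have $1\le k!/t!\le n^k$ and $k!\le(n+k-1)!/(n-1)!\le n^kk!$. By (\ref{rising}),
\[
\sum_{k=0}^r\frac{N^k}{(cn^2)^kk!}\ \preceq\ g_c^r\ \preceq\ \sum_{k=0}^r\frac{(N+n+k)^k}{c^kk!}.
\]
The left-hand side is $G_r(N)$ for $\mu_k=cn^2k$. In this case $G(x)=e^{x/(cn^2)}$ and $r\le cn^2S_r^2\le4r$, so the first claim is Theorem \ref{weights}(a). The second follows by applying (\ref{special}) to the right-hand side.
\end{proof}

Next let $\mu_k=\alpha k^\beta$ with $\alpha,\beta\geq1$, and put $z=(x/\alpha)^{1/\beta}$. Then $G(x)=\sum_k(z^k/k!)^\beta$. Since $\max_kz^k/k!\geq e^{z/2}/2$,
\be
2^{-\beta}e^{\beta z/2}\le G(x)\le e^{\beta z}.
\label{Gbeta}
\ee
For $n\geq2$, Theorem \ref{weights} thus gives
\be
\epsilon_r(p_0)=\begin{cases}\exp\big(-\Theta(r^{2/\beta-1})\big)&\text{if }1\le\beta<2,\\ r^{-\Theta(1)}&\text{if }\beta=2,\\ \Theta(1)&\text{if }\beta>2.\end{cases}
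\label{rates}
\ee
In the first two cases, an upper bound of the same form holds for every positive $p$ and every $n$.

\subsection{Energy computations with a moment constraint}

It was proposed in \cite{paradox} to restore convergence of the hierarchy by bounding the moments. One linear constraint is enough. For $2r\geq d$, let $\lambda_B^r(p)$ be the infimum of $L(p)$ over linear functionals on the polynomials of degree at most $2r$ such that
\be
L(1)=1,\qquad L\geq0\text{ on }\Sigma_r^2,\qquad L(G_r(N))\le B.
\ee
This is an SDP. Let $\lambda=\lambda_{\inf}(p)$, and suppose that $p$ has a normalized ground state $\psi$ with $\bra\psi G(N)\ket\psi\le B$. Then
\be
\lambda-B\,\epsilon_r(p-\lambda)\ \le\ \lambda_B^r(p)\ \le\ \lambda.
\label{sandwich}
\ee
The right inequality holds because $\psi$ is feasible. The left one follows by applying a feasible $L$ to $p-\lambda+\epsilon G_r(N)$. The freedom in the weights lets us verify the hypothesis for anharmonic oscillators, which include the double wells considered in \cite{paradox}.

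\begin{coro}\label{oscillators}
Let $E=-\frac12\nabla^2+V$ on $\R^n$, where $V$ is a real polynomial of degree $2q\geq2$ with positive definite leading form. Let $\mu_k=\alpha k^{2q/(q+1)}$. If $\alpha$ and then $B$ are chosen large enough, there are $C,\gamma>0$ such that, for all large $r$,
\be
0\le\lambda_{\inf}(E)-\lambda^r_B(E)\le C\exp(-\gamma\,r^{1/q}).
\ee
\end{coro}

\begin{proof}
Let $\beta=2q/(q+1)$. The operator $E$ has discrete spectrum and is a globally elliptic anisotropic Shubin operator of type $(2,2q)$. Its eigenfunctions therefore belong to the Gelfand--Shilov space ${\cal S}^{q/(q+1)}_{1/(q+1)}\subset{\cal S}^{\beta/2}_{\beta/2}$ \cite{CGR}. Every $\psi$ in the latter space satisfies $\bra\psi\exp(\delta N^{1/\beta})\ket\psi<\infty$ for some $\delta>0$. Both facts can be found in \cite[Section 1]{CGPR}. By (\ref{Gbeta}), $\bra\psi G(N)\ket\psi$ is finite once $\beta\alpha^{-1/\beta}\le\delta$. The claim follows from (\ref{sandwich}) and the upper bound in (\ref{rates}), as $2/\beta-1=1/q$.
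\end{proof}

To use (\ref{sandwich}) as a rigorous lower bound for a given potential, one needs admissible values of $\alpha$ and $B$. We do not compute them here.

\subsection{Commutative polynomials}

A semiclassical limit of Theorem \ref{weights}, carried out in Appendix \ref{app_comm}, covers the range left open in \cite{KMS}.

\begin{coro}\label{commutative}
Let $f$ be a real polynomial that is non-negative on $\R^n$. Let $1\le\beta\le2$ and $\sigma_r=\sum_{k=1}^rk^{-\beta/2}$. There is a constant $C$ such that, for all large $r$,
\be
f+C\,\frac{(\log\sigma_r)^\beta}{\sigma_r^2}\sum_{k=0}^r\frac{|x|^{2k}}{k!^\beta}
\ee
is a sum of squares of real polynomials.
\end{coro}

For $\beta=1$, a perturbation with prefactor $\epsilon$ thus succeeds at order $r=O(\epsilon^{-1}\log(1/\epsilon))$. Lowering $\beta$ only adds squares, so the same order works for $\beta<1$. This improves the bound $O(\epsilon^{-1/(1-\beta)})$ of \cite{KMS} for every $0<\beta<1$.

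\section{Conclusion}
\label{conclusion}

We have shown that the sums of squares at level $r$ approximate any positive Weyl polynomial with an error $r^{-\Omega(r)}$, with no change in the ground-state energy, and that for two or more modes no bound of smaller order in the exponent is possible. For fixed perturbations in the number operator, both the validity of the approximation theorem and its rate are governed by the sums $\sum_{k\le r}\mu_k^{-1/2}$.

Two questions remain open. First, the bounds in Theorem \ref{principal} are $r^{-r/2}e^{O(r)}$ and $r^{-r}e^{-O(r)}$, and we do not know the true constant in the exponent. This gap disappears if coefficients are measured in anti-normal order. In that norm, Lemma \ref{power} and (\ref{rising}) bound the distance from $p$ to $\Sigma^2_r$ by $l_1(p)\,r^d(55n/r)^r$ for $r\geq5d$, while the proof of Theorem \ref{principal}(b) applies unchanged. Second, our obstruction uses two modes, and it would be interesting to know whether convergence is faster in $\W_1$.

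\appendix

\section{The cutoff polynomial}
\label{app_cutoff}

This appendix proves Lemma \ref{cutoff}. We build a band-limited cutoff and approximate it by a polynomial. The approximation step adapts Bang's proof of the Denjoy--Carleman theorem \cite{bang}. Quantitative approximation under Carleman's condition is also studied in \cite{KW}.

Given $0<\nu_1\le\dots\le\nu_q$, let $W(u)=\prod_{k=1}^q\max(1,|u|/\nu_k)$ and $\|h\|=\sup_{u\in\R}|h(u)|/W(u)$. Let $\delta(h)$ be the distance, in this norm, from $h$ to the complex polynomials of degree less than $q$. It is a seminorm, and $\delta(h)\le\|h\|$.

\begin{prop}\label{bang}
If $0\le j<q$ and $|\xi|\le e^{-1}\sum_{k=j+1}^q1/\nu_k$, then $\delta(e^{\ii\xi u})\le e^{-j}$.
\end{prop}

\begin{proof}
For $0\le k\le q$, let $h_{k,\xi}(u)=u^ke^{\ii\xi u}/(\nu_1\cdots\nu_k)$, so that $\|h_{k,\xi}\|\le1$. Call a pair $(j,\xi)$ \emph{good} if $\delta(h_{k,\xi})\le e^{k-j}$ for all $0\le k\le q$. The pair $(q,0)$ is good.

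Suppose that $(j,\xi)$ is good, $j\geq1$ and $|\theta|\le1/(e\nu_j)$. We show that $(j-1,\xi+\theta)$ is good. For $k\geq j$ there is nothing to prove. For $k<j$, expand $e^{\ii\theta u}$ in a Taylor polynomial of degree $j-k-1$, whose remainder is at most $|\theta u|^{j-k}/(j-k)!$. Since $u^lh_{k,\xi}=\nu_{k+1}\cdots\nu_{k+l}\,h_{k+l,\xi}$,
\[
\delta(h_{k,\xi+\theta})\le\sum_{l=0}^{j-k-1}\frac{e^{-l}}{l!}\,\delta(h_{k+l,\xi})+\frac{e^{k-j}}{(j-k)!}\,\|h_{j,\xi}\|\le e^{k-j}\sum_{l=0}^{j-k}\frac1{l!}\le e^{k-j+1}.
\]
Any pair $(j,\xi)$ as in the statement is reached from $(q,0)$ in $q-j$ such steps. Taking $k=0$ proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{cutoff}]
\emph{A band-limited cutoff.} Let $A=\sqrt\ell/50$, and let $K(u)$ be the probability density proportional to $(\sin v/v)^{2\ell}$, where $v=eu/A$. From $\sin v/v\geq1-v^2/6$ on $|v|\le\ell^{-1/2}$ we get $\int(\sin v/v)^{2\ell}dv\geq\ell^{-1/2}$. So for $y\geq A$,
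\be
\int_{|u|\geq y}K(u)\,du\le\frac{2\sqrt\ell}{2\ell-1}\Big(\frac A{ey}\Big)^{2\ell-1}\le\Big(\frac A{ey}\Big)^\ell.
\label{tail}
\ee
Let $\phi$ be the convolution of $K$ with the indicator function of $[-2A,2A]$. It is even, and $0\le\phi\le1$. Taking $y=A$ in (\ref{tail}) gives
\be
1-\phi(u)\le e^{-\ell}\qquad(u^2\le\ell/2500).
\label{phi1}
\ee
Taking $y=|u|/2$ for $|u|\geq4A$, we see that $|u|^\ell\phi(u)\le(4A)^\ell$ for all $u$. Hence
\be
\phi(u)^2\,(55u^2/\ell)^\ell\le(880/2500)^\ell\le e^{-\ell}.
\label{phi2}
\ee
Moreover $\phi(u)=\int_{-\tau}^\tau\hat\phi(\xi)e^{\ii\xi u}d\xi$, with $\tau=2e\ell/A=100e\sqrt\ell$. The function $\hat\phi$ is continuous and bounded by $4A/2\pi$, so $\int|\hat\phi|\le8e\ell/\pi\le7\ell$.

\emph{Polynomial approximation.} Let $\Lambda=\sqrt{\mu_\ell/\ell}\geq1$ and $J=\lceil4\ell\Lambda\rceil$. Then
\[
S_{\ell+J}\le2\sqrt\ell+5\ell\Lambda/\sqrt{\mu_\ell}=7\sqrt\ell,
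\]
and in particular $r>\ell+J$. Take $q=r-\ell$ and $\nu_k=\sqrt{2\mu_{\ell+k}}$. We have
\[
\frac1e\sum_{k=J+1}^q\frac1{\nu_k}=\frac{S_r-S_{\ell+J}}{e\sqrt2}\geq\frac{1093\sqrt\ell}{e\sqrt2}>\tau.
\]
Proposition \ref{bang} thus gives $\delta(e^{\ii\xi u})\le e^{-J}$ for all $|\xi|\le\tau$. The map $\xi\mapsto e^{\ii\xi u}$ is Lipschitz for $\|\cdot\|$, so the integral defining $\phi$ is a norm limit of Riemann sums. Therefore
\[
\delta(\phi)\le7\ell e^{-J}\le\eta:=e^{-3\ell\Lambda},
\]
where we used $7\ell\le e^\ell$. The distance is attained, and since $\phi$ is real and even, we may replace a best approximant by its real even part. This yields a real polynomial $\chi$ with $|\chi(u^2)-\phi(u)|\le\eta W(u)$. For $0\le i\le\ell$ and $k>\ell$ we have $(x+i)/2\le\max(x,\mu_k)$. Consequently
\be
|\chi(x+i)-\phi(\sqrt{x+i})|\le\eta\sqrt{Y(x)}\qquad(x\geq0,\ 0\le i\le\ell).
\label{approx}
\ee

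\emph{The two estimates.} By (\ref{approx}), $\chi(x)^2\le2\phi(\sqrt x)^2+2\eta^2Y(x)$. The function $x^\ell Y(x)/m_\ell$ equals one of the terms of $G_r(x)$, so $x^\ell Y(x)\le\mu_\ell^\ell\,G_r(x)$. Together with (\ref{phi2}), this gives
\[
\chi(x)^2(55x/\ell)^\ell\le2e^{-\ell}+2\,(55\Lambda^2e^{-6\Lambda})^\ell\,G_r(x).
\]
Since $55\Lambda^2e^{-6\Lambda}\le55e^{-6}<e^{-1}$ and $G_r\geq1$, we obtain (\ref{chi1}).

By (\ref{approx}) again, $\chi(x+i)\chi(x+j)$ differs from $\phi(\sqrt{x+i})\phi(\sqrt{x+j})$ by at most $3\eta Y(x)\le3e^{-\ell}Y(x)$. The product of the $\phi$'s always lies in $[0,1]$. If $x,i,j\le x_0$, it is at least $1-2e^{-\ell}$ by (\ref{phi1}). This proves (\ref{chi2}).
\end{proof}

\section{A functional with half-integer angular momentum}
\label{app_functional}

This appendix proves Lemma \ref{functional}. We let $\W_2$ act on a double cover of the punctured plane, as in Nelson's example \cite[Section VIII.5]{RS}. Physically, this is a particle that avoids an Aharonov--Bohm half flux. The polynomial $p_0$ is an integrality test, like those behind Grigoriev's knapsack lower bound \cite{grigoriev} and the one-mode example in \cite{schmudgen}.

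\begin{proof}[Proof of Lemma \ref{functional}]
Let ${\cal D}$ be the space of smooth compactly supported functions of $(\rho,\theta)\in(0,\infty)\times\R/4\pi\Z$, with the inner product given by $\rho\,d\rho\,d\theta$. Using the local coordinate $z=\rho e^{\ii\theta}$, define
\[
a_1=\partial_z+\frac{\bar z}2,\qquad a_2=\partial_{\bar z}+\frac z2,\qquad a_1^*=-\partial_{\bar z}+\frac z2,\qquad a_2^*=-\partial_z+\frac{\bar z}2.
\]
These operators preserve ${\cal D}$ and satisfy the commutation relations. Integration by parts shows that they form a $*$-representation of $\W_2$. A direct computation gives
\[
N_1-N_2=-\ii\,\partial_\theta,\qquad N_1+N_2=-\tfrac12\nabla^2+\tfrac12\rho^2-1.
\]
For a non-zero $h\in C_c^\infty(0,\infty)$, let $\psi=\rho^{-1/2}h(\rho)e^{\ii\theta/2}$. If $n>2$, place the remaining modes in the vacuum. Define $L(f)=\langle\psi,f\psi\rangle/\langle\psi,\psi\rangle$. This functional is normalized and non-negative on $\Sigma^2$. Since $(N_1-N_2)\psi=\psi/2$, we have $L(p_0)=-1/4$.

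For angular momentum $1/2$ the centrifugal term cancels, and $\nabla^2\psi=\rho^{-1/2}h''e^{\ii\theta/2}$. Thus $N$ acts on $h$ as $b^*b-\frac12$, where $b^*=T/\sqrt2$ and $T=\rho-\partial_\rho$. Extend $h$ by zero to $\R$, and let $\|\cdot\|$ now denote the norm of $L^2(\R)$. In the Hermite basis, $(b^*b-\frac12)^k\le b^kb^{*k}$. Hence
\be
L(N^k)\le2^{-k}\,\|T^kh\|^2/\|h\|^2.
\label{onedim}
\ee

We choose $h$ by the classical convolution construction \cite[Section 1.3]{hormander}. Write $S=S_r$. Let $h_0$ be smooth, with values in $[0,1]$ and support in $(0,18S)$, and equal to $1$ on $[3S,15S]$. Let $h=h_0*u_1*\dots*u_r$, where $u_j$ is the uniform probability density on $[0,6/\sqrt{\mu_j}]$. Then $h$ is supported in $(0,24S)$ and equals $1$ on $[9S,15S]$, so $\|h_0\|^2\le3\|h\|^2$. The derivative of $u_j$ is a measure of total variation $\sqrt{\mu_j}/3$. With
\[
\omega_j=\max(24S,\ \sqrt{\mu_j}/3),
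\]
we therefore have $\|h^{(i)}\|\le\omega_1\cdots\omega_i\|h_0\|$ for $i\le r$. The $\omega_j$ are non-decreasing. For $j\le r$ they satisfy $\omega_j^2\geq8S\sqrt{\mu_j}\geq j$, because $S\geq j/\sqrt{\mu_j}$.

Let $c(k,i)=\|T^kh^{(i)}\|$. The identity $T^{k+1}=\rho\,T^k-k\,T^{k-1}-T^k\partial_\rho$ gives
\[
c(k+1,i)\le24S\,c(k,i)+k\,c(k-1,i)+c(k,i+1).
\]
For $k+i<r$ we have $24S\le\omega_{k+i+1}$ and, if $k\geq1$, also $k\le\omega_{k+i}\,\omega_{k+i+1}$. Induction on $k$ then shows that
\[
c(k,i)\le3^k\,\omega_1\cdots\omega_{k+i}\,\|h_0\|\qquad(k+i\le r).
\]
Substituting the case $i=0$ into (\ref{onedim}) gives (\ref{moments}), since $9\omega_j^2=\max(5184\,S^2,\mu_j)$.
\end{proof}

\section{The semiclassical limit}
\label{app_comm}

\begin{proof}[Proof of Corollary \ref{commutative}]
Let $\deg f\le d$, and write $\Theta_r(x)=\sum_{k\le r}|x|^{2k}/k!^\beta$. Implicit constants may depend on $f$, $n$ and $\beta$. Realize $\pi$ on $L^2(\R^n)$ by $a_i=(y_i+\partial_i)/\sqrt2$. For $0<\hbar\le1$, the Weyl polynomial $p=f(\sqrt\hbar\,y)$ is positive, and $l_1(p)=O(1)$.

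Take $\mu_k=\alpha k^\beta$ with $\alpha=8en/\hbar$. Then $S_r^2=\sigma_r^2/\alpha$ and $m_dS_r^{2d}=d!^\beta\sigma_r^{2d}$. Choose
\[
\hbar^2=K(\log\sigma_r)^\beta/\sigma_r^2,
\]
with $K$ a constant. For large $r$ we have $\hbar\le1$ and $\kappa S_r^2\geq d$. By Theorem \ref{weights}(a) and (\ref{Gbeta}),
\[
\epsilon_r(p)=O\Big(\sigma_r^{2d}\exp\big(-\tfrac12(\kappa\sigma_r^2/\alpha^2)^{1/\beta}\big)\Big).
\]
If $K$ is large enough, this is $o(\sigma_r^{-2})$. Hence $p+\hbar^2G_r(N)\in\Sigma^2$ for all large $r$.

Let $\psi_0$ be the normalized Gaussian proportional to $e^{-|y|^2/2\hbar}$. For $x\in\R^n$, let $\langle\cdot\rangle_x$ be the expectation in the translated state $\psi_0(y-x/\sqrt\hbar)$. For $g\in\W_n$ we have $\langle g^*g\rangle_x=\|g_x\psi_0\|^2$, where $g_x$ arises from $g$ by the substitution $y\mapsto y+x/\sqrt\hbar$. The vector $g_x\psi_0$ is a polynomial in $x$ with values in a finite-dimensional space, so its squared norm is an SOS in $x$. Therefore
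\be
\langle p\rangle_x+\hbar^2\langle G_r(N)\rangle_x\quad\text{is an SOS in }x.
\label{symbol}
\ee

For a standard Gaussian vector $Z$, we have $\langle p\rangle_x=\mathbb E f(x+\hbar Z/\sqrt2)$. So $\langle p\rangle_x-f(x)$ has degree at most $d$ and coefficients $O(\hbar^2)$. For each monomial $x^s$, the polynomials $1+|x|^{2|s|}\pm x^s$ are sums of squares. It follows that
\be
f(x)-\langle p\rangle_x+C'\hbar^2\,\Theta_r(x)\quad\text{is an SOS}
\label{smoothing}
\ee
for some constant $C'$ and all $r\geq d$.

It remains to bound $\langle G_r(N)\rangle_x$. Let $b_i=(y_i/\sqrt\hbar+\sqrt\hbar\,\partial_i)/\sqrt2$ be the annihilation operators of $\psi_0$. After the substitution, $\sqrt\hbar\,a_i^*$ becomes
\[
\frac{x_i}{\sqrt2}+\frac{1+\hbar}2\,b_i^*-\frac{1-\hbar}2\,b_i.
\]
On states with fewer than $k$ quanta of the $b_i$, this operator has norm at most $|x|+\sqrt k$. By (\ref{rising}),
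\[
\hbar^k\langle N^k\rangle_x\le n^k(|x|+\sqrt k)^{2k}\le(4n)^k(|x|^{2k}+k^k).
\]
Since $k^k\le e^kk!$, summing over $k$ gives $\langle G_r(N)\rangle_x\le\Theta_r(x)+2\le3\Theta_r(x)$. Both $N$ and $\psi_0$ are invariant under orthogonal transformations of $y$. So $3\Theta_r(x)-\langle G_r(N)\rangle_x$ is a polynomial in $|x|^2$ that is non-negative on the half-line, and hence an SOS. Adding $\hbar^2$ times this polynomial to (\ref{symbol}) and (\ref{smoothing}) shows that $f+(C'+3)\hbar^2\Theta_r$ is an SOS.
\end{proof}

\end{document}
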